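# Polar sets for the multiple points of super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be super-Brownian motion in $\mathbb R^d$ with branching mechanism $u^{1+\beta}$, $0<\beta\le1$. We determine which sets contain, with positive probability, a point visited by $X$ at $k$ different times. For $\beta=1$ they are the sets of positive capacity for the $k$-th power of the kernel that governs the range; this answers a question of Perkins. For $\beta<1$ the criterion is a Wolff potential with an extra logarithmic factor, and it is in general not equivalent to any Bessel capacity. Both results come from a product rule for the polar sets of independent random sets.

**Contents**

0. Introduction
1. Branching sets on a tree
2. From trees to $\mathbb R^d$. Proof of Theorem 3
3. Multiple points. Proofs of Theorems 1, 2
4. Examples
5. Further directions and open problems

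Appendix A: Standard facts about the range

References

## 0. Introduction

Let $0<\beta\le1$ and let $X=(X_t)_{t\ge0}$ be super-Brownian motion in $\mathbb R^d$ with $(1+\beta)$-stable branching. This is the right-continuous Markov process of finite measures such that

$$E_\lambda\, e^{-\langle X_t,f\rangle}=e^{-\langle\lambda,u(t)\rangle},\qquad \partial_tu=\tfrac12\Delta u-u^{1+\beta},\quad u(0)=f\ge0. \tag{0.1}$$

The initial state $\lambda\neq0$ is arbitrary. For an interval $I$, let $R(I)$ be the closure of $\bigcup_{t\in I}\operatorname{supp}X_t$. The set of *$k$-multiple points* is

$$R_k=\bigcup\ R(I_1)\cap\dots\cap R(I_k), \tag{0.2}$$

where the union runs over disjoint compact intervals $I_1,\dots,I_k\subset(0,\infty)$. A Borel set $A$ is *polar* for a random set $F$ if $A\cap F=\emptyset$ a.s. We wish to describe the polar sets of $R_k$.

The case $k=1$ is classical. Put

$$p=1+\frac1\beta,\qquad \gamma=d-2p .$$

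Dynkin [D1], using the theorem of Baras–Pierre [BP] on removable singularities, proved that the polar sets of the range are the null sets of the Bessel capacity $C_{2,p}$. If $\gamma<0$, no nonempty set is polar for any $R_k$ (see Remark 3). We therefore assume $\gamma\ge0$ and set, for $0<r\le1$,

$$h(r)=r^\gamma\quad\text{if }\gamma>0,\qquad h(r)=\big(\log_2\tfrac2r\big)^{-1/\beta}\quad\text{if }\gamma=0. \tag{0.3}$$

Below, $B_r(x)$ is a closed ball, and a measure *carried by* a set is always nonnegative, finite and nonzero.

Let $1<q<\infty$ and $0<\alpha q\le d$. By Wolff's inequality ([HW]; see also [AH, Section 4.5]), a compact set has positive $C_{\alpha,q}$-capacity if and only if it carries a measure $\mu$ with

$$\int_0^1\Big(\frac{\mu(B_r(x))}{r^{d-\alpha q}}\Big)^{\frac1{q-1}}\frac{dr}r<\infty\quad\text{for $\mu$-a.e. }x. \tag{0.4}$$

For $C_{2,p}$ this condition reads

$$\int_0^1\Big(\frac{\mu(B_r(x))}{h(r)}\Big)^{\beta}\,\frac{dh(r)}{h(r)}<\infty\quad\text{for $\mu$-a.e. }x. \tag{0.5}$$

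Less is known when $k\ge2$. For $\beta=1$, Dawson–Iscoe–Perkins [DIP] showed that sets of zero Hausdorff $h^k$-measure are polar for $R_k$. Perkins [P1] showed that sets of positive capacity for the kernel $h^{-k}$ are not, and asked whether the capacity condition is also necessary (see [P2, Section III.5]). The corresponding statement for Brownian paths is a theorem of Fitzsimmons–Salisbury [FS]. For $\beta<1$, Hausdorff dimensions and hitting probabilities of balls were studied by Delmas [De], but we know of no criterion for multiple points.

The answer to Perkins' question is positive.

**Theorem 1.** *Let $\beta=1$, $d\ge4$ and $k\ge1$. A Borel set is not polar for $R_k$ if and only if it carries a measure $\mu$ such that*

$$\iint_{|x-y|\le1}\frac{d\mu(x)\,d\mu(y)}{h(|x-y|)^k}<\infty. \tag{0.6}$$

For $\beta<1$ one might expect that it suffices to replace $h$ by $h^k$ in (0.5). This is *false*, and the correct condition is our main result.

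**Theorem 2.** *Let $0<\beta<1$, $\gamma\ge0$ and $k\ge1$. A Borel set is not polar for $R_k$ if and only if it carries a measure $\mu$ such that, with $\Theta_r(x)=\mu(B_r(x))/h(r)^k$,*

$$\int_0^1\Theta_r(x)^\beta\,\Big[\log\Big(2+\frac1{\Theta_r(x)}\Big)\Big]^{k-1}\frac{dh(r)}{h(r)}<\infty\quad\text{for $\mu$-a.e. }x. \tag{0.7}$$

These theorems decide the existence of multiple points, including the borderline dimensions. For $\beta=1$ this was done in [DIP] and [P1].

**Corollary 1.** *$R_k$ is nonempty with positive probability if and only if $k\gamma<d$.*

Indeed, if $k\gamma<d$, Lebesgue measure on a cube satisfies the criterion. If $k\gamma\ge d$, no measure does, since $\liminf_{r\to0}r^{-d}\mu(B_r(x))>0$ for $\mu$-a.e. $x$.

The logarithm in (0.7) cannot be removed by a different choice of exponents. In Section 4 we prove

**Corollary 2.** *Let $\beta<1$, $k\ge2$ and $0<k\gamma<d$. There is no Bessel capacity whose compact null sets are exactly the compact polar sets of $R_k$.*

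To explain where the logarithm comes from, we place (0.5)–(0.7) in a single family of conditions. A *gauge* is a function $g=\rho^\tau$ on $(0,1]$, where $\tau>0$ and either

$$\rho(r)=r\qquad\text{or}\qquad\rho(r)=1/\log_2(2/r).$$

Two gauges are *of the same kind* if they have the same $\rho$. For a random variable $W$ with values in $[1,\infty)$, put

$$\varphi_W(s)=E\min\{1,sW\},\qquad s\ge0.$$

This function is nondecreasing and concave, and it vanishes at $0$. We call $W$ a *weight* if, for some $C,\varepsilon>0$,

$$\varphi_W(ts)\le Ct^\varepsilon\varphi_W(s)\qquad\forall s,t\in(0,1]. \tag{0.8}$$

In a product of weights the factors are always taken independent. Such a product is again a weight (Lemma 1).

**Definition.** A Borel set is *$(g,W)$-null* if it carries no measure $\mu$ such that

$$\int_0^1\varphi_W\Big(\frac{\mu(B_r(x))}{g(r)}\Big)\frac{dg(r)}{g(r)}<\infty\quad\text{for $\mu$-a.e. }x. \tag{0.9}$$

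A random closed set is *of type $(g,W)$* if its compact polar sets are exactly the compact $(g,W)$-null sets.

**Remark 1.** Condition (0.9) passes to restrictions of $\mu$. Hence null sets are stable under countable unions, and a Borel set is null as soon as its compact subsets are. Also, the integral in (0.9) can converge only if $\mu(B_r(x))/g(r)\to0$. Thus only the order of $\varphi_W$ near $0$ matters.

The constant weight $W=1$ gives the classical capacities. A weight with tail $t^{-\beta}$ gives (0.5). Under intersection, both gauges and weights multiply:

**Theorem 3.** *Let $g_1,g_2$ be gauges of the same kind, let $W_1,W_2$ be weights, and let $F$ be a random closed set of type $(g_1,W_1)$. A compact set $K$ is $(g_1g_2,W_1W_2)$-null if and only if $K\cap F$ is a.s. $(g_2,W_2)$-null.*

**Corollary 3.** *Let $F_1,\dots,F_k$ be independent random closed sets of types $(g_i,W_i)$, with gauges of the same kind. Then $F_1\cap\dots\cap F_k$ is of type $(g_1\cdots g_k,\,W_1\cdots W_k)$.*

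For $k=2$, Fubini's theorem shows that $K$ is polar for $F_1\cap F_2$ exactly when $K\cap F_1$ is a.s. $(g_2,W_2)$-null, and Theorem 3 applies. The general case follows by induction.

A product of $k$ variables with tail $t^{-\beta}$ has a tail of order $t^{-\beta}(\log t)^{k-1}$. This is the origin of (0.7).

**Remark 2.** The plan of replacing random sets, one at a time, by sets constructed on a tree is due to Peres [Pe]. He used independent percolation and the capacity estimate of Lyons [L]. Theorem 1 can also be derived by combining these two papers with Dynkin's theorem, although we have not seen this recorded. That route is unavailable for $\beta<1$, because independent percolation produces only quadratic capacities. The new ingredient here is Theorem 4, which evaluates the hitting probabilities for intersections of branching sets with heavy tails.

Section 1 is devoted to that theorem. Theorem 3 is proved in Section 2, and Theorems 1 and 2 in Section 3. Section 4 treats Cantor sets and processes with different branching indices.

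## 1. Branching sets on a tree

We first check that weights can be multiplied.

**Lemma 1.** *If $W_1$ and $W_2$ are weights, so is $W=W_1W_2$.*

*Proof.* Choose $C,\varepsilon$ so that (0.8) holds for both factors. We have $\varphi_W(ts)=E\,\varphi_{W_1}(tsW_2)$. On the event $[t^{1/2}sW_2\le1]$,

$$\varphi_{W_1}(tsW_2)\le Ct^{\varepsilon/2}\varphi_{W_1}(t^{1/2}sW_2)\le Ct^{\varepsilon/2}\varphi_{W_1}(sW_2).$$

The complementary event has probability at most

$$\varphi_{W_2}(t^{1/2}s)\le Ct^{\varepsilon/2}\varphi_{W_2}(s)\le Ct^{\varepsilon/2}\varphi_W(s).$$

Since $\varphi_{W_1}\le1$, we obtain $\varphi_W(ts)\le2Ct^{\varepsilon/2}\varphi_W(s)$. ∎

Let $T$ be a locally finite tree without leaves, with root $o$. We write $|v|$ for the level of a vertex, $\partial T$ for the compact space of rays $\xi=(\xi_0,\xi_1,\dots)$ issued from $o$, and $[v]$ for the set of rays through $v$. For a measure $\nu$ on $\partial T$ we abbreviate $\nu([v])$ to $\nu(v)$.

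Given $\theta\in(0,1)$, a weight $W$ and a compact set $\Lambda\subset\partial T$, let $\operatorname{cap}_{\theta,W}(\Lambda)$ be the supremum of $\nu(\Lambda)$ over the measures $\nu\ge0$ on $\Lambda$ such that

$$\sum_{n\ge0}\varphi_W\big(\theta^{-n}\nu(\xi_n)\big)\le1\quad\text{for $\nu$-a.e. }\xi. \tag{1.1}$$

For $\nu$-a.e. $\xi$ all the terms are positive. Since $\varphi_W=1$ on $[1,\infty)$, (1.1) forces $\theta^{-n}\nu(\xi_n)<1$ for every $n$.

We associate a random set with the same parameters. Let $c=\theta\,E(1/W)\le\theta$, and define the law of a positive random variable $N$ by

$$E[Nf(N)]=\theta\,Ef(cW)\qquad\forall f\ge0. \tag{1.2}$$

The choice $f(x)=1/x$ shows that this is a probability law, and $f=1$ gives $EN=\theta$.

Start with one particle at $o$. Each particle, located at some vertex $v$, draws its own independent copy of $N$. It then places on each child of $v$ an independent Poisson number of new particles, with mean $N$. Let $Z(v)$ be the number of particles at $v$. The *branching set* with parameters $(\theta,W)$ is the compact set

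$$S=\{\xi\in\partial T\ ;\ Z(\xi_n)\ge1\ \ \forall n\}.$$

**Theorem 4.** *Let $S_1,\dots,S_k$ be independent branching sets with parameters $(\theta_i,W_i)$. Put $\theta=\theta_1\cdots\theta_k$ and $W=W_1\cdots W_k$. For every compact $\Lambda\subset\partial T$,*

$$C^{-1}\operatorname{cap}_{\theta,W}(\Lambda)\le P(\Lambda\cap S_1\cap\dots\cap S_k\ne\emptyset)\le C\operatorname{cap}_{\theta,W}(\Lambda), \tag{1.3}$$

*where $C$ depends only on the parameters.*

In the rest of this section $\varphi=\varphi_W$, and $c_i,N_i,Z_i$ refer to the $i$-th process.

Start each of the $k$ processes with one particle at $v$ instead of $o$; this gives $k$ random subsets of $[v]$. Let $q(v)$ be the probability that they have a common point in $\Lambda$. Put

$$\sigma(v)=\sum_{w\text{ child of }v}q(w).$$

The $k$-tuples of particles do not form a branching process, and $q$ obeys no closed recursion. It is, however, a subsolution of the recursion for a *single* process driven by $N_1\cdots N_k$.

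**Lemma 2.** *For every vertex $v$,*

$$q(v)\le E\big[1-e^{-N_1\cdots N_k\,\sigma(v)}\big]. \tag{1.4}$$

*Consequently, with $a=c_1\cdots c_k/3$,*

$$q(v)\le\theta\,\sigma(v)\,e^{-a\varphi(q(v))}. \tag{1.5}$$

*Proof.* Start the processes at $v$, and let $N_1,\dots,N_k$ be the values drawn by the initial particles. For a child $w$ of $v$, the set $S_i\cap[w]$ is the union of the sets generated by the particles of process $i$ at $w$. Indeed, there are finitely many such particles, so a ray occupied at all levels is occupied at all levels by the descendants of one of them.

For a compact $L\subset[w]$, let $H_w(L)$ be the probability that the set generated by one particle of process $k$ at $w$ meets $L$. Put

$$L_w=\Lambda\cap[w]\cap S_1\cap\dots\cap S_{k-1}.$$

Given $N_k$ and the first $k-1$ processes, the Poisson law shows that $S_k$ misses all the $L_w$ with probability

$$\exp\Big(-N_k\sum_wH_w(L_w)\Big). \tag{1.6}$$

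The set $L_w$ is a union indexed by the $(k-1)$-tuples of particles at $w$, one from each of the first $k-1$ processes. Given $N_1,\dots,N_k$, the expected number of tuples is $N_1\cdots N_{k-1}$. Since $H_w$ is subadditive,

$$E\big[H_w(L_w)\,\big|\,N_1,\dots,N_k\big]\le N_1\cdots N_{k-1}\,q(w).$$

Jensen's inequality, applied to (1.6) conditionally on $N_1,\dots,N_k$, gives (1.4).

Next we use the elementary inequality

$$1-e^{-x}\le x\big(1-\tfrac13\min\{1,x\}\big),\qquad x\ge0.$$

Together with (1.2) for each factor, it turns (1.4) into

$$q(v)\le\theta\sigma(v)\Big(1-\tfrac13\varphi\big(c_1\cdots c_k\,\sigma(v)\big)\Big)\le\theta\sigma(v)\,e^{-a\varphi(\sigma(v))},$$

where the last step uses the concavity of $\varphi$. In particular $\sigma(v)\ge q(v)$, and (1.5) follows. ∎

For the lower bound we use size-biasing along a line of descent, as in Lyons–Pemantle–Peres [LPP]. Fix a ray $\xi$ and modify the process with parameters $(\theta_i,W_i)$ as follows. Each $\xi_j$ holds one *marked* particle, the first being the initial particle. The marked particle at $\xi_j$ uses the value $c_iW_{i,j}$ in place of $N_i$, where the $W_{i,j}$ are independent copies of $W_i$. It begets the next marked particle in addition to its Poisson offspring. Unmarked particles behave as before. We write $E^\xi$ for the corresponding expectation.

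**Lemma 3.** *If $\Phi\ge0$ is a function of the numbers $Z_i(v)$, $|v|\le n$, then*

$$E[Z_i(\xi_n)\,\Phi]=\theta_i^{\,n}\,E^\xi[\Phi].$$

*Proof.* The case $n=0$ is trivial. For $n\ge1$, write $Z_i(\xi_n)$ as a sum, over the particles at $\xi_1$, of their numbers of descendants at $\xi_n$. A Poisson variable $\Pi$ with mean $N_i$ satisfies $E[\Pi f(\Pi)]=N_i\,Ef(\Pi+1)$. Thus singling out a particle at $\xi_1$ amounts to adding an independent particle there and multiplying by $N_i$. By (1.2), this factor becomes $\theta_i$ when $N_i$ is replaced by $c_iW_{i,0}$. It remains to apply the induction hypothesis to the family of the added particle. ∎

*Proof of Theorem 4.* The two inequalities are proved separately.

*Step 1. The upper bound.* We pass from a concave recursion to a flow; a related argument for $L^p$-capacities is in Pemantle–Peres [PP].

Assume $q(o)>0$. Define $\nu(o)=q(o)$ and, for each child $w$ of $v$,

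$$\nu(w)=\nu(v)\,\frac{q(w)}{\sigma(v)}\quad\text{if }\nu(v)>0,\qquad \nu(w)=0\quad\text{otherwise}.$$

This makes sense: $\nu(v)>0$ implies $q(v)>0$, and hence $\sigma(v)>0$ by (1.5). These numbers define a measure $\nu$ on $\partial T$. Its support lies in $\Lambda$, because $\Lambda$ is closed and $[v]$ meets $\Lambda$ whenever $q(v)>0$.

Let $\xi\in\operatorname{supp}\nu$, and write

$$q_n=q(\xi_n),\qquad s_n=\theta^{-n}\nu(\xi_n),\qquad \Sigma_n=\sum_{j<n}\varphi(q_j).$$

By (1.5),

$$\frac{s_{n+1}}{q_{n+1}}=\frac{s_n}{\theta\,\sigma(\xi_n)}\le\frac{s_n}{q_n}\,e^{-a\varphi(q_n)}.$$

Hence $s_n\le q_ne^{-a\Sigma_n}\le1$. Since $\Sigma_{n+1}-\Sigma_n=\varphi(q_n)\le1$, (0.8) gives

$$\sum_n\varphi(s_n)\le C\sum_n(\Sigma_{n+1}-\Sigma_n)\,e^{-a\varepsilon\Sigma_n}\le Ce^{a\varepsilon}\int_0^\infty e^{-a\varepsilon t}\,dt.$$

Using (0.8) once more, we find $\delta>0$, depending only on the parameters, such that $\delta\nu$ satisfies (1.1). Therefore $\operatorname{cap}_{\theta,W}(\Lambda)\ge\delta\,q(o)$.

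*Step 2. The lower bound.* Let $\nu\neq0$ be a measure on $\Lambda$ satisfying (1.1), and set

$$M_n=\theta^{-n}\sum_{|v|=n}\nu(v)\,Z_1(v)\cdots Z_k(v).$$

Define a probability $\hat P$ by choosing $\xi$ with law $\nu/\nu(\Lambda)$ and then running the $k$ modified processes independently along $\xi$. Note that $M_n>0$ $\hat P$-a.s. Lemma 3, applied to each process, gives $E[M_n\Phi]=\nu(\Lambda)\hat E[\Phi]$ for every function $\Phi\ge0$ of the occupation numbers up to level $n$. In particular,

$$P(M_n>0)=\nu(\Lambda)\,\hat E[1/M_n]. \tag{1.7}$$

Let $\mathcal G$ be the $\sigma$-field generated by $\xi$ and all the $W_{i,j}$. Given $\mathcal G$, the $k$ processes are independent. Let $|v|=n$, and let $l\le n$ be the level of the last vertex shared by $\xi$ and the path from $o$ to $v$.

For $j\le\min\{l,n-1\}$, the Poisson offspring of the marked particle at $\xi_j$ contribute to $Z_i(v)$, on average,

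$$c_iW_{i,j}\,\theta_i^{\,n-j-1}\le\theta_i^{\,n-j}W_{i,j}.$$

If $l=n$, the marked particle at $v$ adds $1\le W_{i,n}$. In all cases,

$$\hat E[Z_i(v)\mid\mathcal G]\le\theta_i^{\,n-l}\,Y_{i,l},\qquad\text{where}\quad Y_{i,l}=\sum_{j=0}^l\theta_i^{\,j}\,W_{i,l-j}.$$

The vertices $v$ with a given value of $l$ have total mass at most $\nu(\xi_l)$. Writing $s_l=\theta^{-l}\nu(\xi_l)$, we obtain

$$\hat E[M_n\mid\mathcal G]\le U:=\sum_{l\ge0}s_l\,Y_{1,l}\cdots Y_{k,l}. \tag{1.8}$$

Expand the products in $U$. Each $W_{1,l-j_1}\cdots W_{k,l-j_k}$ has the law of $W$ and is independent of $\xi$. The function $\min\{1,\cdot\}$ is subadditive, so (0.8) and (1.1) give, for $0<\delta\le1$,

$$\hat E\big[\min\{1,\delta U\}\,\big|\,\xi\big]\le\sum_{l\ge0}\ \sum_{j_1,\dots,j_k\ge0}\varphi\big(\delta\,\theta_1^{j_1}\cdots\theta_k^{j_k}s_l\big)\le C'\delta^\varepsilon\sum_l\varphi(s_l)\le C'\delta^\varepsilon .$$

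Fix $\delta$ so that $C'\delta^\varepsilon\le\frac12$. Then $\hat P(U\le1/\delta)\ge\frac12$. By (1.7), (1.8) and the conditional Jensen inequality,

$$P(M_n>0)\ge\nu(\Lambda)\,\hat E[1/U]\ge\tfrac\delta2\,\nu(\Lambda)\qquad\forall n.$$

The vertices $v$ which are occupied by all $k$ processes and satisfy $[v]\cap\Lambda\neq\emptyset$ form a subtree. It reaches level $n$ whenever $M_n>0$, so it is infinite with probability at least $\frac\delta2\nu(\Lambda)$. In that case it contains a ray, and this ray belongs to $\Lambda\cap S_1\cap\dots\cap S_k$. Taking the supremum over $\nu$ completes the proof. ∎

## 2. From trees to $\mathbb R^d$. Proof of Theorem 3

Fix one kind of gauge. Put $m_n=n$ if $\rho(r)=r$, and $m_n=2^n-1$ if $\rho(r)=1/\log_2(2/r)$. With $r_n=2^{-m_n}$, we have $\rho(r_n)=2^{-n}$ in both cases. A gauge $g=\rho^\tau$ therefore satisfies

$$g(r_n)=\theta^n,\qquad\theta=2^{-\tau}. \tag{2.1}$$

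Let $T$ be the tree whose vertices of level $n$ are the closed dyadic subcubes of $[0,1]^d$ of side $r_n$. Binary expansion identifies $\partial T$ with $(\{0,1\}^{\mathbb N})^d$ and gives a continuous surjection $\pi:\partial T\to[0,1]^d$.

**Lemma 4.** *A compact set $K\subset[0,1]^d$ is $(g,W)$-null if and only if $\operatorname{cap}_{\theta,W}(\pi^{-1}K)=0$.*

*Proof.* Write $\varphi=\varphi_W$. Since $\varphi$ is nondecreasing and concave, the integral in (0.9) converges if and only if

$$\sum_n\varphi\big(\theta^{-n}\mu(B_{r_n}(x))\big)<\infty. \tag{2.2}$$

Assume that $K$ carries a measure $\mu$ satisfying (2.2) $\mu$-a.e. Lift it to a measure $\nu$ on $\pi^{-1}K$ by a Borel section of $\pi$. If $2^{n_0}\ge\sqrt d$, then

$$\nu(\xi_{n+n_0})\le\mu\big(B_{r_n}(\pi\xi)\big).$$

Hence the series in (1.1) converges $\nu$-a.e. By dominated convergence, $\sum_n\varphi(\delta\theta^{-n}\nu(\xi_n))\to0$ as $\delta\to0$, for $\nu$-a.e. $\xi$. For small $\delta$, this sum is at most $1$ on a set of positive measure. The restriction of $\delta\nu$ to that set satisfies (1.1).

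Conversely, let $\nu\ne0$ be a measure on $\pi^{-1}K$ satisfying (1.1), and let $\mu$ be its image under $\pi$. For cubes of level $n$, write $v\sim v'$ if their distance is at most $r_n$. Each $v$ is related to at most $5^d$ cubes. Put $\varphi_v=\varphi(\theta^{-n}\nu(v))$. By monotonicity,

$$\nu(v)\varphi_{v'}\le\nu(v)\varphi_v+\nu(v')\varphi_{v'}.$$

Since $\varphi$ is subadditive, it follows that

$$\int\varphi\big(\theta^{-n}\mu(B_{r_n}(x))\big)\,d\mu(x)\le\sum_{v\sim v'}\nu(v)\varphi_{v'}\le2\cdot5^d\sum_{|v|=n}\nu(v)\varphi_v .$$

By (1.1), the sum over $n$ of the right-hand side is at most $2\cdot5^d\,\nu(\partial T)$. Thus (2.2) holds $\mu$-a.e. ∎

Now let $g_1,g_2,W_1,W_2$ be as in Theorem 3, and let $\theta_1,\theta_2$ be given by (2.1). Take independent branching sets $S_i$ with parameters $(\theta_i,W_i)$, and put $G_i=\pi(S_i)$.

**Lemma 5.** *Let $K\subset[0,1]^d$ be compact. Then*

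(a) *$K$ is polar for $G_i$ if and only if it is $(g_i,W_i)$-null;*

(b) *$K$ is polar for $G_1\cap G_2$ if and only if it is $(g_1g_2,W_1W_2)$-null.*

*Proof.* Let $\Lambda=\pi^{-1}K$. The set $G_i$ meets $K$ exactly when $S_i$ meets $\Lambda$. So (a) follows from Lemma 4 and Theorem 4 with $k=1$.

By the same results with $k=2$, assertion (b) reduces to the following claim: $K$ is polar for $G_1\cap G_2$ if and only if $\Lambda$ is polar for $S_1\cap S_2$. One implication holds because $\pi(S_1\cap S_2)\subset G_1\cap G_2$.

For the other, equip $\partial T$ with digitwise addition modulo $2$. Translations are automorphisms of $T$, so they preserve the law of $S_2$. Two rays with the same image under $\pi$ differ by an element of the countable set $D$ of rays whose digits are eventually constant in each coordinate. Therefore

$$[K\cap G_1\cap G_2\ne\emptyset]\subset\bigcup_{\eta\in D}\big[\Lambda\cap S_1\cap(S_2+\eta)\ne\emptyset\big].$$

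If $\Lambda$ is polar for $S_1\cap S_2$, each event on the right has probability zero. ∎

Assertion (a) also shows that nullity is a measurable property of a compact set.

*Proof of Theorem 3.* By Remark 1 we may cut $K$ into finitely many pieces and, after a translation, assume $K\subset[0,1]^d$. Take $F,G_1,G_2$ independent. Fubini's theorem gives

$$\begin{aligned}
K\cap F\text{ is a.s. }(g_2,W_2)\text{-null}
&\iff K\cap F\cap G_2=\emptyset\ \text{ a.s.}\\
&\iff K\cap G_2\text{ is a.s. }(g_1,W_1)\text{-null}\\
&\iff K\cap G_1\cap G_2=\emptyset\ \text{ a.s.}
\end{aligned}$$

The first and third equivalences use Lemma 5(a), and the second uses the assumption on $F$. By Lemma 5(b), the last statement means that $K$ is $(g_1g_2,W_1W_2)$-null. ∎

## 3. Multiple points. Proofs of Theorems 1, 2

If $\beta=1$, let $V=1$. If $\beta<1$, let $V$ satisfy $P(V>t)=t^{-\beta}$ for $t\ge1$. Denote by $V^{(k)}$ the product of $k$ independent copies of $V$. We write $\asymp$ for equality up to multiplicative constants.

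**Lemma 6.** *$V^{(k)}$ is a weight. For $0<s\le1$ we have $\varphi_{V^{(k)}}(s)=s$ if $\beta=1$, and*

$$\varphi_{V^{(k)}}(s)\asymp s^\beta\big[\log(2+1/s)\big]^{k-1}\qquad\text{if }\beta<1. \tag{3.1}$$

*Proof.* The case $\beta=1$ is clear. Let $\beta<1$. The variable $\beta\log V^{(k)}$ is a sum of $k$ independent standard exponential variables. Hence $V^{(k)}$ has density proportional to $t^{-1-\beta}(\log t)^{k-1}$ on $[1,\infty)$, and $\varphi_{V^{(k)}}(s)$ is proportional to

$$s\int_1^{1/s}t^{-\beta}(\log t)^{k-1}dt+\int_{1/s}^\infty t^{-1-\beta}(\log t)^{k-1}dt.$$

As $s\to0$, both terms are of order $s^\beta(\log\frac1s)^{k-1}$. This proves (3.1), which implies (0.8) with $\varepsilon=\beta/2$. ∎

**Proposition 1.** *Let $I_1,\dots,I_k\subset(0,\infty)$ be disjoint compact intervals of positive length. For every initial state $\lambda\ne0$, the set $R(I_1)\cap\dots\cap R(I_k)$ is of type $(h^k,V^{(k)})$.*

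*Proof.* There are three steps.

*Step 1. The case $k=1$.* By Lemma A.1, the compact polar sets of $R(I_1)$ are those of zero $C_{2,p}$-capacity. By (0.5), Lemma 6 and Remark 1, these are the compact $(h,V)$-null sets.

*Step 2. Null sets are polar.* Number the intervals from left to right. Let $t_0=0$ and $t_j=\max I_j$. Given a compact $(h^k,V^{(k)})$-null set $K$, put

$$K_0=K,\qquad K_j=K\cap R(I_1)\cap\dots\cap R(I_j).$$

The set $K_j$ is determined by the process up to time $t_j$. Condition on this part of the process. By the Markov property and Step 1, $R(I_{j+1})$ is then of type $(h,V)$, unless $X_{t_j}=0$, in which case it is empty.

Applying Theorem 3 conditionally, we see by induction that $K_j$ is a.s. $(h^{k-j},V^{(k-j)})$-null for $0\le j\le k-1$. In particular $K_{k-1}$ is a.s. $(h,V)$-null. One more conditioning gives $K_k=\emptyset$ a.s.

*Step 3. Polar sets are null.* By the branching property we may realize $X$ as $X^1+\dots+X^k$, where the $X^j$ are independent and start from $\lambda/k$. With obvious notation,

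$$R(I_1)\cap\dots\cap R(I_k)\supset R^1(I_1)\cap\dots\cap R^k(I_k). \tag{3.2}$$

By Step 1 and Corollary 3, the right-hand side is of type $(h^k,V^{(k)})$. ∎

*Proofs of Theorems 1 and 2.* In (0.2) it suffices to use intervals of positive length with rational endpoints. Thus $R_k$ is a countable union of random closed sets of type $(h^k,V^{(k)})$. By Choquet's capacitability theorem, a Borel set is polar for a random closed set as soon as its compact subsets are. In view of Remark 1, the Borel polar sets of $R_k$ are exactly the $(h^k,V^{(k)})$-null sets.

If $\beta<1$, this is Theorem 2, by (3.1).

If $\beta=1$, put $g=h^k$. Condition (0.9) then says that

$$\int_0^1\mu(B_r(x))\,\frac{dg(r)}{g(r)^2}=\int_{B_1(x)}\Big(\frac1{g(|x-y|)}-1\Big)\,d\mu(y)$$

is finite $\mu$-a.e. This follows from (0.6). Conversely, restricting $\mu$ to a set of positive measure on which this potential is bounded gives a measure satisfying (0.6). ∎

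**Remark 3.** If $\gamma<0$, points have positive $C_{2,p}$-capacity. Lemma A.1 and (3.2) then show that every point belongs to $R_k$ with positive probability.

Theorem 3 also gives the size of the set of multiple points lying in a given set.

**Corollary 4.** *Let $\gamma>0$, and let $K$ be a compact set of Hausdorff dimension $\dim K>k\gamma$. The essential supremum of $\dim(K\cap R_k)$ is $\dim K-k\gamma$.*

*Proof.* Let $W$ be a weight and $\tau>0$. A compact set of dimension $>\tau$ is not $(r^\tau,W)$-null, by Frostman's lemma and (0.8). A compact set of dimension $<\tau$ is $(r^\tau,W)$-null, by Remark 1 and the mass distribution principle.

Let $F$ be one of the sets in Proposition 1, and apply Theorem 3 with $(g_2,W_2)=(r^\delta,1)$. If $0<\delta<\dim K-k\gamma$, we find $\dim(K\cap F)\ge\delta$ with positive probability. If $\delta>\dim K-k\gamma$, we find $\dim(K\cap F)\le\delta$ a.s. The conclusion follows, since $R_k$ is a countable union of such sets $F$. ∎

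## 4. Examples

**Example 1. Homogeneous Cantor sets.** Start from $[0,1]^d$. At each stage, either keep all $2^d$ dyadic children of every remaining cube, or keep exactly one child of each. Let $L_n$ be the number of cubes of side $2^{-n}$ which remain, and let $K$ be the limit set.

Let $\sigma>0$, and let $\varphi$ be positive and nondecreasing on $(0,\infty)$, with $\varphi(2s)\le C\varphi(s)$. We claim that $K$ carries a measure $\mu$ with

$$\sum_n\varphi\big(2^{n\sigma}\mu(B_{2^{-n}}(x))\big)<\infty\quad\text{for $\mu$-a.e. }x \tag{4.1}$$

if and only if

$$\sum_n\varphi(2^{n\sigma}/L_n)<\infty. \tag{4.2}$$

The natural measure on $K$ satisfies $\mu(B_{2^{-n}}(x))\le C/L_n$, so (4.2) is sufficient. Conversely, let $\mu$ satisfy (4.1). After a restriction we may assume that the series is bounded $\mu$-a.e. Divide $K$ into at most $CL_n$ Borel pieces of diameter $\le2^{-n}$. At least half of the mass lies in pieces of mass $\ge\mu(K)/(2CL_n)$. Integrating (4.1) against $\mu$ then gives (4.2).

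*Proof of Corollary 2.* Given $0<\tau<d$ and $a,b>0$, we can arrange that

$$L_n\asymp2^{n\tau}n^a(\log n)^b\qquad(n\ge2).$$

It suffices to keep all the children exactly when $L_n$ is below this target. By Theorem 2, (3.1) and (4.2), the set $K$ is not polar for $R_k$ if and only if

$$(\tau,\,a,\,b)>\big(k\gamma,\ 1/\beta,\ k/\beta\big) \tag{4.3}$$

in the lexicographic order. If $\alpha q<d$, then (0.4) and (4.2) show that $C_{\alpha,q}(K)>0$ if and only if

$$(\tau,\,a,\,b)>\big(d-\alpha q,\ q-1,\ q-1\big). \tag{4.4}$$

If $\alpha q\ge d$, all these sets have positive capacity. Since $k\ge2$, no choice of $\alpha$ and $q$ reproduces (4.3). ∎

For instance, take $\tau=k\gamma$, $a=1/\beta$ and $b=2/\beta$. This set carries a measure satisfying (0.5) with $h^k$ in place of $h$, and yet it is polar for $R_k$.

**Example 2. Different branching indices.** Consider $k$ independent processes with indices $\beta_i$, such that $\gamma_i=d-2-2/\beta_i>0$. Assume that $\beta=\min_i\beta_i<1$ and that the minimum is attained $j$ times. By Corollary 3, the intersection of their ranges over compact time intervals of positive length in $(0,\infty)$ is of type

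$$\big(r^{\gamma_1+\dots+\gamma_k},\ V^{(j)}W'\big),$$

where $W'$ is the product of the remaining weights. Note that $E(W')^\beta<\infty$. By (3.1), $\varphi_{V^{(j)}}(ts)\le Ct^\beta\varphi_{V^{(j)}}(s)$ for $s\le1\le t$. Hence

$$\varphi_{V^{(j)}W'}(s)\asymp s^\beta\big[\log(2+1/s)\big]^{j-1},\qquad 0<s\le1.$$

So only the processes with the smallest index contribute logarithms. If $j=1$ and $\sum_i\gamma_i<d$, the polar sets are again the null sets of a Bessel capacity.

## 5. Further directions and open problems

Our proof of Theorem 3 requires gauges of the same kind, because the two kinds are modeled on different trees.

**Open problem 1.** Describe the polar sets of $F_1\cap F_2$ when $F_1$ has a power gauge, $F_2$ has a logarithmic gauge, and both weights have heavy tails.

One may also prescribe the times of the visits.

**Open problem 2.** Which compact subsets of $(0,\infty)^k\times\mathbb R^d$ contain, with positive probability, a point $(t_1,\dots,t_k,x)$ with distinct $t_j$ such that $x\in\operatorname{supp}X_{t_j}$ for every $j$?

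## Appendix A: Standard facts about the range

We use the following known properties of $X$; a general reference is [D2].

(a) *Dynkin's theorem* [D1]. A compact set $K$ satisfies $C_{2,p}(K)=0$ if and only if it is polar for $R([0,\infty))$ under $P_{\delta_x}$ for every $x\notin K$.

(b) The logarithm of every finite-dimensional Laplace functional of $X$ is of the form $-\langle\lambda,u\rangle$. The mean of $X_t$ is the convolution of $\lambda$ with the heat kernel. Moreover, $P_{\delta_x}(X_t=0)=\exp(-(\beta t)^{-1/\beta})$, so the process dies out in finite time.

(c) Under $P_{\delta_x}$, the sets $R([0,t])$ a.s. shrink to $\{x\}$ as $t\downarrow0$ (see [DIP], [DV]).

For completeness, we derive the version of (a) used in Section 3.

**Lemma A.1.** *Let $\lambda\ne0$ and $I=[a,b]$, with $0<a<b$. A compact set $K$ is polar for $R(I)$ under $P_\lambda$ if and only if $C_{2,p}(K)=0$.*

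*Proof.* For a compact interval $J\subset(0,\infty)$, put

$$u_J(x)=-\log P_{\delta_x}(R(J)\cap K=\emptyset).$$

We claim that, for every initial state $\lambda'$,

$$P_{\lambda'}(R(J)\cap K=\emptyset)=e^{-\langle\lambda',u_J\rangle}.$$

By right-continuity, $R(J)$ misses an open set $O$ if and only if $X_t(O)=0$ for all rational $t\in J$ and for $t=\max J$. The formula with $O$ in place of $K$ thus follows from (b) by monotone convergence. The corresponding functions are bounded by $(\beta\min J)^{-1/\beta}$, so we may let $O$ decrease to $K$. This proves the claim.

By the Markov property, for $s>0$,

$$P_{\lambda'}(R(J+s)\cap K=\emptyset)=E_{\lambda'}\,e^{-\langle X_s,u_J\rangle}.$$

If $\lambda'\neq0$, the mean of $X_s$ has a positive density. Hence

$$K\text{ is polar for }R(J+s)\text{ under }P_{\lambda'}\iff u_J=0\ \text{ Lebesgue-a.e.} \tag{A.1}$$

Assume $C_{2,p}(K)=0$. Then $K$ is Lebesgue negligible, and $u_J=0$ outside $K$ by (a). Applying (A.1) with $s=a/2$ and $J=I-s$, we see that $K$ is polar for $R(I)$.

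Assume now $C_{2,p}(K)>0$. By (a), (c) and extinction in finite time, there exist $x\notin K$ and $t>0$ such that $K$ is not polar for $R([t,t+b-a])$ under $P_{\delta_x}$. Choose $0<\eta<\min\{t,a\}$ and let $J=[\eta,\eta+b-a]$. By (A.1) with $s=t-\eta$, the function $u_J$ does not vanish a.e. By (A.1) with $s=a-\eta$, the set $K$ is not polar for $R(I)$ under $P_\lambda$. ∎
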